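\documentclass[amssymb,amsmath,preprint,prd,nofootinbib]{revtex4-1}
\usepackage[colorlinks]{hyperref}

\begin{document}
\title{Large axial non-standard interactions of neutrinos without new charged fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isospin singlet axial Non-Standard Interaction (NSI) of $\nu_\tau$ with quarks can still be as large as $\epsilon\simeq 0.3$, and DUNE will probe it down to $\epsilon\sim 0.1$. The existing gauge model for this interaction cancels its anomalies with new quarks. We show that it gives $\epsilon\lesssim 0.03$ if its Yukawa couplings are to remain finite up to the Planck scale. We then solve the anomaly conditions with no new charged or colored fermions. The solutions form a one-parameter family and require at least four Higgs doublets. Exactly two solutions need only four, and in one of them the $b$ quark coupling is purely axial. On this solution we build a renormalizable model with a $Z'$ of mass $\sim 15$~GeV. It reaches $\epsilon=1$ with gauge and Yukawa couplings that remain perturbative, at one loop, up to the Planck scale. The vector NSI with $u$, $d$ and $e$ are at most a few per mille of the axial one and can vanish at tree level. The model accommodates any neutrino mass matrix and preserves lepton universality in $\Upsilon$ decays.
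\end{abstract}
\maketitle

\section{Introduction}
Oscillation experiments have become precise enough to serve as searches for new forces. Long baseline experiments have a special place in this program. A beam produced as $\nu_\mu$ arrives at the far detector with a large $\nu_\tau$ component, so its Neutral Current (NC) events test the flavor about which we know least. If the mediator is heavy compared to the momentum transfer, the new force can be parametrized as
\begin{equation}
V=\frac{G_F}{\sqrt{2}}[\bar\nu_\alpha\gamma^\mu(1-\gamma^5)\nu_\beta]
[\bar f\gamma_\mu(\epsilon^{Vf}_{\alpha\beta}+\epsilon^{Af}_{\alpha\beta}\gamma^5)f]\ ,\qquad f\in\{e,u,d\}\ .
\label{eff}
\end{equation}
The vector couplings change the propagation of neutrinos in matter and are tightly bounded \cite{FT,Coloma}. The axial couplings show up only in scattering. NuTeV gives $|\epsilon^{Aq}_{\mu\mu}|\lesssim 0.01$ \cite{Davidson}, and SNO constrains the differences $\epsilon^{Au}-\epsilon^{Ad}$ \cite{Coloma}. Neither is sensitive to
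$$\epsilon\equiv\epsilon^{Au}_{\tau\tau}=\epsilon^{Ad}_{\tau\tau}\ .$$
This coupling has recently been constrained with the NC data of NOvA \cite{NOvA} and of MINOS and MINOS+ \cite{MINOS}. The latter give $-0.35<\epsilon<0.3$ at 90\% C.L. DUNE is expected to reach $|\epsilon|\sim0.1$ \cite{DUNE}. A model is therefore of experimental interest if it yields $|\epsilon|$ between 0.1 and 0.3 with negligible vector NSI.

Abbaslu and Farzan built such a model \cite{AF}. As far as we know, it is still the only one; see \cite{AF26} for a recent account. It has a new $U(1)$ under which $\nu_\tau$ is charged and the $u$ and $d$ quarks have axial couplings. Two heavy quarks, $T$ and $B$, cancel the anomalies and take their masses from the scalar that breaks the $U(1)$. The LHC limit $M_T,M_B>1530$~GeV \cite{VLQ} thus caps $\epsilon$, and the quoted maximum of 0.9 requires Yukawa couplings equal to 4. Ref.~\cite{AF} also sketches a variant in which $s_R$ and $c_R$ cancel the color anomaly and extra Higgs doublets generate the light quark masses. That variant needs new electrically charged fermions, whose masses are again tied to the $U(1)$ breaking scale.

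Gauge bosons with axial couplings have been constructed for other purposes in \cite{Ismail,Kahn,Dutta}. Refs.~\cite{PS,Batra} obtain them from flavor dependent charges and two Higgs doublets, with equal charges for the first two generations in \cite{PS}. The anomaly equations of the Standard Model (SM) with three right-handed neutrinos have been surveyed in \cite{atlas} and solved in \cite{AGT}. These works do not address the interaction sought here.

In this paper we remove the cap set by heavy fermions. Keeping the couplings of \cite{AF} to $u$, $d$, $t$, $e$, $\mu$ and the neutrinos, we find all charge assignments that need no new fermion with SM charges. We then complete the most economical one to a renormalizable model, in which no Yukawa coupling grows with $\epsilon$. If the gauge and Yukawa couplings are required to stay finite up to the Planck scale, the model of \cite{AF} is limited to $\epsilon\lesssim0.03$, which is below the reach of DUNE. Under the same requirement, the present model reaches $\epsilon=1$.

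In sect.~\ref{model}, we solve the anomaly conditions, construct the model and derive these two statements. Sect.~\ref{signal} deals with signals and constraints, including those that we have not evaluated. Two variations are described in sect.~\ref{gener}, and sect.~\ref{summary} contains our conclusions.

\section{The model\label{model}}
Let us denote the charge of a field $f$ under the new $U(1)$ by $x_f$, the gauge boson by $Z'$ and its coupling by $g_{Z'}$. We take the following conditions from \cite{AF}.
\begin{itemize}
\item[(a)] The three quark doublets have the same charge, which we normalize to 1.
\item[(b)] The $u$ and $d$ couplings are axial, so that $u_R$ and $d_R$ have charge $-1$.
\item[(c)] The leptons of the first two generations are neutral.
\item[(d)] The top quark takes its mass from a neutral doublet $H_0$, so that $t_R$ has charge 1.
\end{itemize}
We add one more condition.
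\begin{itemize}
\item[(e)] All new fermions are singlets of the SM gauge group.
\end{itemize}
Unlike \cite{AF}, we do not require $b$ and $\tau$ to couple directly to $H_0$. We shall see that their couplings to the 125~GeV Higgs can nevertheless have the SM values.

\textit{Anomaly cancellation:} Singlets do not contribute to the four anomalies that involve SM gauge bosons. With sums over the generations, the conditions are
\begin{align}
SU(3)^2\,U(1):&\quad \sum(2x_Q-x_u-x_d)=0\ ,\label{a1}\\
SU(2)^2\,U(1):&\quad \sum(3x_Q+x_L)=0\ ,\label{a2}\\
U_Y(1)^2\,U(1):&\quad \sum(x_Q-8x_u-2x_d+3x_L-6x_e)=0\ ,\label{a3}\\
U_Y(1)\,U(1)^2:&\quad \sum(x_Q^2-2x_u^2+x_d^2-x_L^2+x_e^2)=0\ .\label{a4}
\end{align}
Eq.~(\ref{a2}) fixes the charge of $L_\tau$ to $-9$. For each charged fermion, define $\delta_f=x_{f_R}-x_{f_L}$. If all $\delta_f$ vanished, the symmetry would be $B-3L_\tau$ \cite{Ma}, which satisfies all four equations. Conditions (a)--(d) instead give $\delta_u=\delta_d=-2$ and $\delta_t=\delta_e=\delta_\mu=0$. In terms of $p=\delta_s+\delta_b$, Eqs.~(\ref{a1}) and (\ref{a3}) become
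\begin{equation}
\delta_c=4-p\ ,\qquad \delta_\tau=p-2\ .\label{lin}
\end{equation}
The left-hand side of Eq.~(\ref{a4}) is then
\begin{equation}
\begin{split}
&-2(\delta_c^2+2\delta_c)+(\delta_s^2+\delta_b^2+2p)+(\delta_\tau^2-18\delta_\tau)\\
&\quad=(-2p^2+20p-48)+(p^2+2p-2\delta_s\delta_b)+(p^2-22p+40)=-8-2\delta_s\delta_b\ .
\end{split}
\end{equation}
All dependence on $p$ cancels and we are left with $\delta_s\delta_b=-4$. The general solution of conditions (a)--(e) is therefore
\begin{equation}
\delta_s=2r\ ,\quad \delta_b=-\frac2r\ ,\quad \delta_c=4-2r+\frac2r\ ,\quad \delta_\tau=2r-\frac2r-2\ ,\qquad r\neq0\ .
\label{family}
\end{equation}
There is no solution with $\delta_b=0$. This is why new charged fermions cannot be avoided when $b$ couples to the neutral Higgs, as it does in \cite{AF}.

Let us now count the Higgs doublets. We denote a doublet of hypercharge $1/2$ and $U(1)$ charge $n$ by $H_n$. Because of (a), a tree level mass for an up-type quark requires a doublet with $n=\delta_f$, and for a down-type quark one with $n=-\delta_f$. The $t$, $u$ and $d$ quarks already require $H_0$, $H_{-2}$ and $H_2$. If $r\neq\pm1$, neither $\delta_s$ nor $\delta_b$ belongs to $\{0,\pm2\}$. They also differ from each other, since their product is negative, so at least five doublets are needed. If $r=\pm1$, the $s$ and $b$ quarks use $H_{\pm2}$ and only the charm quark needs a further doublet, $H_4$. In this case $\delta_\tau=-2$, so the $\tau$ mass comes from $H_2$. Thus \textit{four doublets are necessary, and they suffice only for $r=\pm1$}.

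These two solutions differ by the interchange of $s_R$ and $b_R$. We choose $r=1$, which is also the only member of the family (\ref{family}) with a purely axial $b$ coupling. The charges are listed in Table~\ref{tab}. For these values, Eqs.~(\ref{a1})--(\ref{a4}) read $6-5-1=0$, $9-9=0$, $3-40-2-27+66=0$ and $3-54+11-81+121=0$.

\begin{table}[htb]
\caption{Field content of the model. All singlet fermions are right-handed. The doublets $H_n$ have $n=0,\pm2,4$ and the singlet scalars $\phi_n$ have $n=1,2,4,5$. The $e$ and $\mu$ families are neutral under the new $U(1)$.}
\label{tab}
\centering
\begin{tabular}{cccccccccccc}
\hline\hline
 & $Q_i$ & $u_R,c_R,t_R$ & $d_R,s_R,b_R$ & $L_\tau$ & $\tau_R$ & $N_{1,2,3}$ & $N_\tau$ & $\chi_{1,2}$ & $\chi'_{1,2}$ & $H_n$ & $\phi_n$\\
\hline
$SU(3)$ & 3 & 3 & 3 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1\\
$SU(2)$ & 2 & 1 & 1 & 2 & 1 & 1 & 1 & 1 & 1 & 2 & 1\\
$U_Y(1)$ & $\frac16$ & $\frac23$ & $-\frac13$ & $-\frac12$ & $-1$ & 0 & 0 & 0 & 0 & $\frac12$ & 0\\
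$U(1)$ & 1 & $-1,5,1$ & $-1,3,-1$ & $-9$ & $-11$ & 0 & $-5$ & $-9$ & 8 & $n$ & $n$\\
\hline\hline
\end{tabular}
\end{table}

The gravitational and cubic anomalies remain. The left-handed minus right-handed sums over the SM fermions are
$$\sum x=18-15-3-18+11=-7\ ,\qquad \sum x^3=18-375-75-1458+1331=-559\ .$$
They are canceled by the right-handed singlets of Table~\ref{tab}, because
$$-5+2(-9+8)=-7\ ,\qquad -125+2(-729+512)=-559\ .$$

\textit{Charged fermion masses:} The Yukawa couplings allowed by the gauge symmetry are
\begin{equation}
\begin{split}
&\bar Q\left(Y_u\tilde H_{-2}u_R+Y_c\tilde H_4c_R+Y_t\tilde H_0t_R+Y_dH_2d_R+Y_sH_{-2}s_R+Y_bH_2b_R\right)\\
&+y_\tau\bar L_\tau H_2\tau_R+y^\ell_{\alpha\beta}\bar L_\alpha H_0\ell_{\beta R}+{\rm H.c.}\ ,\qquad\alpha,\beta\in\{e,\mu\}\ .
\end{split}\label{yuk}
\end{equation}
Each $Y_q$ is an arbitrary vector in the flavor space of $Q$, so any quark masses and CKM matrix can be reproduced. There is no tree level flavor violation among the charged leptons.

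As in \cite{AF}, we assume that the right-handed quarks of definite charge are mass eigenstates. For example, we can take the mass matrices to be ${\rm diag}(m_d,m_s,m_b)$ and $V_{CKM}^\dagger{\rm diag}(m_u,m_c,m_t)$. Each doublet couples to the columns belonging to one $U(1)$ charge, so the couplings of the $Z'$ and of all neutral scalars are then flavor diagonal. This alignment is not enforced by a symmetry. For $d_R$ and $s_R$, the decay $K\to\pi\nu\bar\nu$ requires it to hold at the level of $10^{-5}$, both here and in \cite{AF}. We return to this point in sect.~\ref{gener}.

\textit{The vacuum:} We write $\langle H_n^0\rangle=v_n$ and $\langle\phi_n\rangle=w_n$, with $v^2\equiv\sum v_n^2=(2\sqrt2G_F)^{-1}=(174~{\rm GeV})^2$. The new doublets will be heavy, with small induced vacuum expectation values, following the idea of \cite{Ma2,Porto}. To see that any positive $v_n$ and $w_n$ can be realized, consider the gauge invariant and renormalizable potential
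\begin{equation}
\begin{split}
U={}&\lambda_0\left(|H_0|^2-v_0^2\right)^2+\lambda_2\left(|\phi_2|^2-w_2^2\right)^2+\lambda_1\Big|\phi_1^2-\frac{w_1^2}{w_2}\phi_2\Big|^2
+m_4^2\Big|\phi_4-\frac{w_4}{w_2^2}\phi_2^2\Big|^2\\
&+m_5^2\Big|\phi_5-\frac{w_5}{w_1w_4}\phi_1\phi_4\Big|^2+\sum_{n=\pm2,4}M_n^2\Big|H_n-\frac{v_n}{v_0w_n}\phi_nH_0\Big|^2 ,
\end{split}\label{pot}
\end{equation}
where $\phi_{-2}\equiv\phi_2^*$, $w_{-2}\equiv w_2$ and the coefficient of each square is positive. Since $U\geq0$, its zeros are its global minima.

At a zero, the first two terms and a gauge transformation give $H_0=(0,v_0)^T$ and $\phi_2=w_2$. The third term gives $\phi_1=\pm w_1$, and the sign is removed by the $U(1)$ rotation through $\pi$. The remaining terms fix $\phi_4$, $\phi_5$ and $H_n$ in turn. The minimum is therefore unique up to gauge transformations and conserves electric charge.

A massless fluctuation must leave each squared expression unchanged to first order. In the same gauge, the same sequence of steps forces it to vanish. All physical scalars are thus massive, and in particular there is no Majoron. As the minimum is nondegenerate, it survives the addition of the other allowed terms with small coefficients.

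For $M_n\gg m_h$, we can substitute $H_n=v_n\phi_nH_0/(v_0w_n)$ in Eq.~(\ref{yuk}). Every charged fermion then couples to $H_0$ with strength $m_f/v_0$, and no portal between $H_0$ and the singlets is left in $U$. The 125~GeV Higgs has its SM couplings, including those to $b$ and $\tau$. The corrections are of order $m_h^2/M_n^2$, $v_n^2/v^2$ and, through mixing with the singlets, $v_n^2/(vw_n)$.

\textit{The effective couplings:} Let $J_X$ be the $U(1)$ current, $J_Z$ the current of $T_3-Q\sin^2\theta_W$ and $g_Z$ the coupling of the latter. We set the kinetic mixing to zero at low energy. The gauge boson mass terms and interactions are
\begin{equation}
{\cal L}=v^2\left(\tfrac12g_ZZ-\xi g_{Z'}Z'\right)^2+F^2g_{Z'}^2Z'^2-g_ZZ\cdot J_Z-g_{Z'}Z'\cdot J_X\ ,
\end{equation}
where
\begin{equation}
\xi=\frac{2v_2^2-2v_{-2}^2+4v_4^2}{v^2}\ ,\qquad
F^2=w_1^2+4w_2^2+16w_4^2+25w_5^2+\sum_nn^2v_n^2-\xi^2v^2\ .
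\end{equation}
For small $\xi$, we have $m_{Z'}=\sqrt2g_{Z'}F$. Integrating out the two combinations of fields that appear squared gives
\begin{equation}
V=\frac{J_Z^2}{v^2}+\frac{(J_X+2\xi J_Z)^2}{4F^2}\ .\label{Veff}
\end{equation}
The first term is the SM interaction. Let us define $V_f=(x_{f_R}+x_{f_L})/2$, $A_f=\delta_f/2$ and $g_V^f=T_3^f-2Q_f\sin^2\theta_W$. Comparing the second term with Eq.~(\ref{eff}), we find
\begin{equation}
\epsilon^{Vf}_{\alpha\alpha}=\frac{v^2}{F^2}(x_{L_\alpha}+\xi)(V_f+\xi g_V^f)\ ,\qquad
\epsilon^{Af}_{\alpha\alpha}=\frac{v^2}{F^2}(x_{L_\alpha}+\xi)(A_f-\xi T_3^f)\ ,\label{epsall}
\end{equation}
with no off-diagonal elements. We have $V_u=V_d=V_e=A_e=0$ and $A_u=A_d=-1$. Up to relative corrections of order $\xi$, it follows that\footnote{Eq.~(5) of \cite{AF} is twice as large as Eq.~(\ref{eps}) for the same couplings. Our normalization is checked by the first term of Eq.~(\ref{Veff}), which gives the SM axial couplings the magnitude $1/2$, as in \cite{MINOS}. We use it for both models, so the maximum of 0.9 quoted in \cite{AF} becomes 0.47. In the convention $\epsilon^A=\epsilon^L-\epsilon^R$, the sign of $\epsilon$ is reversed.}
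\begin{equation}
\epsilon^{Au}_{\tau\tau}=\epsilon^{Ad}_{\tau\tau}=\frac{9g_{Z'}^2}{\sqrt2G_Fm_{Z'}^2}=\frac{9v^2}{F^2}=\left(\frac{522~{\rm GeV}}{F}\right)^2 .\label{eps}
\end{equation}
No charged fermion mass is proportional to $F$, so the limits on heavy fermions do not bound this expression.

All other NSI with $e$, $u$ and $d$ are proportional to $\xi$ and vanish for $v_{-2}^2=v_2^2+2v_4^2$. This cancellation is not needed in practice. For $v_{\pm2}\leq10$~GeV and $v_4\leq3$~GeV, we have $|\xi|<0.008$. Then $|\epsilon^{Vf}_{\tau\tau}|<3\times10^{-3}\,\epsilon$ and $|\epsilon^{Aq}_{\mu\mu}|<10^{-3}\,\epsilon$.

\textit{Neutrino masses:} The signal at a far detector requires $\nu_\mu\to\nu_\tau$ oscillations. If all scalars had even charges, as they do in \cite{AF}, the $U(1)$ rotation through $\pi$ would be unbroken. It acts as $-1$ on $\nu_\tau$ and as $+1$ on $\nu_e$ and $\nu_\mu$, and would forbid their mixing. Here it is broken by $\phi_1$ and $\phi_5$. The allowed couplings of the singlet fermions are
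\begin{equation}
\begin{split}
&y_{\alpha i}\bar L_\alpha\tilde H_0N_i+y_N\bar L_\tau\tilde H_4N_\tau+\lambda_i^N\phi_5N_\tau N_i+\tfrac12{\cal M}_{ij}N_iN_j\\
&+\lambda_\chi^{ab}\phi_1\chi_a\chi'_b+y_\chi^a\bar L_\tau\tilde H_0\chi_a+{\rm H.c.}
\end{split}
\end{equation}
The $\chi_a$ and $\chi'_a$ form two Dirac fermions, which decay through the small couplings $y_\chi^a$. They do not contribute to the light neutrino masses because the $\chi\chi$ block of their inverse mass matrix vanishes.

Let us take ${\cal M}={\rm diag}({\cal M}_1,{\cal M}_2,\mu)$ and $\lambda_i^N=(0,0,\lambda_N)$, and define $m_N=\lambda_Nw_5$, $d_{\alpha i}=y_{\alpha i}v_0$ and $d_\tau=y_Nv_4$. The pair $(N_3,N_\tau)$ has the inverse seesaw structure \cite{MV}. The seesaw formula gives
\begin{equation}
m^\nu_{\alpha\beta}=-\sum_{i=1,2}\frac{d_{\alpha i}d_{\beta i}}{{\cal M}_i}\ ,\qquad
m^\nu_{\alpha\tau}=-\frac{d_{\alpha3}d_\tau}{m_N}\ ,\qquad
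m^\nu_{\tau\tau}=\frac{\mu\,d_\tau^2}{m_N^2}\ .
\end{equation}
By the Takagi factorization, the first expression can equal any complex symmetric $2\times2$ matrix. The other three entries are set independently by $d_{e3}$, $d_{\mu3}$ and $\mu$. Every Majorana mass matrix can therefore be obtained. For example, $d_\tau/m_N=10^{-4}$, $d_{\alpha3}\sim300$~eV and $\mu\sim3$~MeV give entries of order 0.03~eV. The mixing with the heavy states is then too small to affect Eq.~(\ref{eps}).

\textit{A benchmark:} Let us take
\begin{equation}
\begin{gathered}
(w_1,w_2,w_4,w_5)=(300,400,100,30)~{\rm GeV}\ ,\qquad (v_2,v_{-2},v_4)=(10,10,3)~{\rm GeV}\ ,\\
M_n=2~{\rm TeV}\ ,\qquad (m_4,m_5)=(400,300)~{\rm GeV}\ ,\qquad m_{Z'}=15~{\rm GeV}\ ,
\end{gathered}\label{bench}
\end{equation}
with $\lambda_1=\lambda_2=0.1$, $\lambda_N=0.5$ and $\lambda_\chi^{ab}=0.5\,\delta^{ab}$. We find $F=956$~GeV, $g_{Z'}=0.011$, $\xi=1.2\times10^{-3}$ and
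$$\epsilon=0.30\ ,\qquad|\epsilon^{Vf}_{\tau\tau}|<2\times10^{-4}\ .$$
At 2~TeV, the largest Yukawa couplings are $y_t\simeq0.83$, $y_b\simeq0.23$, $y_\tau\simeq0.18$ and $y_c\simeq0.17$. All quartic couplings in Eq.~(\ref{pot}) are below 0.2.

Multiplying $w_n$, $m_4$ and $m_5$ by a common factor changes $\epsilon$ and leaves every Yukawa coupling unchanged. A factor of 0.55 gives $\epsilon=1$, with quartic couplings no larger than about 0.4. This value is above the MINOS bound, so the size of the NSI is limited by data and no longer by the model.

\textit{Running of the couplings:} We use the one loop equations \cite{MaVa,Branco} and take $M_{Pl}=1.2\times10^{19}$~GeV. In the convention $16\pi^2dg/d\ln\mu=\beta g^3$, the coefficients of the full model are
$$\beta_3=-7\ ,\quad\beta_2=-\tfrac83\ ,\quad\beta_Y=\tfrac{22}3\ ,\quad\beta_{Z'}=\tfrac23(730)+\tfrac13(94)=518\ ,\quad\beta_{YZ'}=\tfrac{68}3\ .$$
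The last one describes kinetic mixing. The matrix of inverse squared Abelian couplings is linear in $\ln\mu$, and we can bound its change using $\ln(M_{Pl}/m_{Z'})<42$. The entry $1/g_Y^2$ stays above 3.9, $1/g_{Z'}^2$ drops by less than 280, and the off-diagonal entry changes by about 12. For $\epsilon\leq1$ and $m_{Z'}\leq20$~GeV, $1/g_{Z'}^2$ starts above 1300. The matrix thus remains positive definite and there is no gauge Landau pole. Between 2~TeV and $M_{Pl}$, we also have $g_3^2>0.23$, $g_2^2>0.26$ and $g_Y^2>0.12$.

Neglecting the CKM mixing and the small Yukawa couplings, and dropping some negative Abelian terms, we have
\begin{equation}
\begin{split}
16\pi^2\,d\ln y_t/d\ln\mu&\leq\tfrac92y_t^2+\tfrac12y_b^2-8g_3^2-\tfrac94g_2^2\ ,\\
16\pi^2\,d\ln y_b/d\ln\mu&\leq\tfrac92y_b^2+\tfrac12y_t^2+y_\tau^2-8g_3^2-\tfrac94g_2^2\ ,\\
16\pi^2\,d\ln y_c/d\ln\mu&\leq\tfrac92y_c^2-8g_3^2-\tfrac94g_2^2\ ,\\
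16\pi^2\,d\ln y_\tau/d\ln\mu&\leq\tfrac52y_\tau^2+3y_b^2-\tfrac94g_2^2-\tfrac{15}4g_Y^2\ .
\end{split}\label{rge}
\end{equation}
In the region $y_t<1$, $y_b<0.4$, $y_c<0.5$, $y_\tau<0.3$, the last three right-hand sides are negative at all scales. In the first line, the $SU(2)$ term outweighs $y_b^2/2$.

For the top quark we use the well-known solution \cite{Hill} of
$$16\pi^2\frac{dY}{d\ln\mu}=Y(aY-16g_3^2)\ ,\qquad16\pi^2\frac{dg_3^2}{d\ln\mu}=-2bg_3^4\ ,$$
which is
\begin{equation}
\frac1{Y(\mu)}=z^{-8/b}\left[\frac1{Y(\mu_0)}-\frac{a\left(1-z^{(8-b)/b}\right)}{(16-2b)\,g_3^2(\mu_0)}\right],\qquad z=\frac{g_3^2(\mu)}{g_3^2(\mu_0)}\ .\label{sol}
\end{equation}
The coupling $y_t^2$ is bounded above by this solution with $a=9$ and $b=7$. Inserting $Y(2~{\rm TeV})=0.7$ and $g_3^2(2~{\rm TeV})=1.03$ gives $1/Y=4.37z^{-1}-2.94z^{-8/7}$. This increases as $z$ falls from 1 to its Planck scale value of 0.23. None of the four couplings can therefore exceed its initial value, and they never leave the region above.

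The singlet couplings obey $16\pi^2d\lambda_\chi/d\ln\mu\leq3\lambda_\chi^3$ and $16\pi^2d\lambda_N/d\ln\mu\leq2\lambda_N^3$. Starting from 0.5, they remain below 0.65. We conclude that \textit{for $\epsilon$ up to 1, all gauge and Yukawa couplings are perturbative up to $M_{Pl}$}. The quartic couplings do not enter these equations, and we have not studied their running.

Let us apply the same test to the model of \cite{AF}. There, a scalar $\phi$ of charge $-2$ gives $M_T=\lambda_T\langle\phi\rangle$ and $M_B=\lambda_B\langle\phi\rangle$. Since $F^2\geq4\langle\phi\rangle^2$, Eq.~(\ref{eps}) implies
\begin{equation}
\epsilon\leq\frac{9v^2}{4}\,\frac{\lambda_T\lambda_B}{M_TM_B}<0.029\,\lambda_T\lambda_B\ .\label{old}
\end{equation}
Neglecting the small $g_{Z'}$, the one loop equations are
\begin{equation}
\begin{split}
16\pi^2\,d\ln\lambda_T/d\ln\mu&=4\lambda_T^2+3\lambda_B^2-8g_3^2-\tfrac83g_Y^2\ ,\\
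16\pi^2\,d\ln\lambda_B/d\ln\mu&=4\lambda_B^2+3\lambda_T^2-8g_3^2-\tfrac23g_Y^2\ .
\end{split}
\end{equation}
Adding them, we find that $Y=\lambda_T\lambda_B$ satisfies
$$16\pi^2\frac{dY}{d\ln\mu}\geq Y\left(14Y-16g_3^2-\tfrac{10}3g_Y^2\right).$$
Without the hypercharge term, Eq.~(\ref{sol}) applies with $a=14$ and $b=17/3$. We have $g_3^2(1530~{\rm GeV})=1.06$ and $z(M_{Pl})=0.26$, so avoiding a pole below $M_{Pl}$ requires $\lambda_T\lambda_B<0.84$. The hypercharge term relaxes this limit by at most its integrating factor,
$$\left[g_Y^2(M_{Pl})/g_Y^2(1530~{\rm GeV})\right]^{30/163}\simeq1.16\ .$$
Heavier quarks raise the limit only logarithmically, while Eq.~(\ref{old}) falls as a power of their masses. Hence
\begin{equation}
\epsilon\lesssim0.03\qquad\mbox{in the model of Ref.~\cite{AF}.}\label{cap}
\end{equation}
Even twice this value, which corresponds to the normalization of \cite{AF}, is below the reach of DUNE. Conversely, Eq.~(\ref{sol}) places the Landau pole of that model below 100~TeV for $\epsilon=0.1$, and at about 5~TeV for $\epsilon=0.3$.

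\section{Testable signals of the model\label{signal}}
The model has no new charged fermions to search for. Its signals come from the NSI, the $Z'$ and the heavy doublets, which we discuss in turn. The numbers refer to the benchmark (\ref{bench}).

\textit{NC events at DUNE:} Momentum transfers of a few GeV$^2$ are much smaller than $m_{Z'}^2$, so Eq.~(\ref{eff}) applies. The charges also fix the NSI with the sea quarks. From Eq.~(\ref{epsall}),
\begin{equation}
\epsilon^{Vs}_{\tau\tau}=-2\epsilon\ ,\quad\epsilon^{As}_{\tau\tau}=-\epsilon\ ,\quad\epsilon^{Vc}_{\tau\tau}=-3\epsilon\ ,\quad\epsilon^{Ac}_{\tau\tau}=-2\epsilon\ .
\end{equation}
These couplings do not change the matter potential because nucleons carry no net strangeness or charm. They do contribute to deep inelastic scattering \cite{DUNE,MINOS}. The MINOS bound quoted above assumes couplings to $u$ and $d$ only, so it applies here only approximately.

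\textit{Lepton universality in $\Upsilon$ decays:} A $Z'$ with vector couplings to $b$ and $\tau$ interferes with the photon in $\Upsilon\to\tau^+\tau^-$ (see {\it e.g.} \cite{Babu}). Both amplitudes contain the same matrix element of $\bar b\gamma^\mu b$. The ratio $R$ of the $\tau\tau$ and $\mu\mu$ rates is therefore $R\simeq R_{SM}(1+\Delta)^2$, with
\begin{equation}
\Delta=\frac{3g_{Z'}^2V_bV_\tau}{e^2}\,\frac{M_\Upsilon^2}{M_\Upsilon^2-m_{Z'}^2}
=-0.0062\,V_bV_\tau\,\epsilon\,\frac{m_{Z'}^2}{m_{Z'}^2-M_\Upsilon^2}\ .\label{ups}
\end{equation}
The last expression is for the $\Upsilon(3S)$, for which BaBar finds $R=0.966\pm0.008\pm0.014$ while $R_{SM}=0.9948$ \cite{BaBar}.

The model of \cite{AF} has $V_bV_\tau=-9$. For $m_{Z'}=30$~GeV and $\epsilon=0.3$, it predicts $R=1.033$. This is $4.2\sigma$ above the measurement, compared with $1.8\sigma$ for the SM. In the present model $V_b=0$, and the axial current has no matrix element between the $\Upsilon$ and the vacuum. The ratio keeps its SM value up to terms of order $\xi$. The decay $\Upsilon\to\gamma Z'$ is kinematically closed for $m_{Z'}>11$~GeV.

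\textit{Searches for the $Z'$:} A chiral fermion contributes $N_cg_{Z'}^2x^2m_{Z'}/(24\pi)$ to the width, where $N_c$ is its number of colors. Including the mass effects, the sums of $N_cx^2$ are 202 for $\tau$, 81 for $\nu_\tau$ and about 122 for the quarks. The width is about 10~MeV, and
$${\rm Br}(\tau\tau):{\rm Br}(\nu\bar\nu):{\rm Br}({\rm hadrons})\simeq0.5:0.2:0.3\ .$$
The quark couplings are below the dijet limits, which are of order 0.1--0.2 \cite{dijet}. At fixed $\epsilon$, we have $g_{Z'}\propto m_{Z'}$, so a light mediator is also the case least constrained by monojets \cite{mono}.

The inclusive CMS search for $\tau\tau$ resonances covers 20--60~GeV \cite{CMStau}. We therefore favor the window 11--20~GeV, and an extension of this search to lower masses would be a direct test. We have not recast the monojet data, or the LHC ditau data near the $\Upsilon$ \cite{Buckley}, for our charges.

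Kinetic mixing would add a coupling proportional to the electric charge. It drops out of the potential in neutral matter but induces $Z'\to\mu^+\mu^-$, so it must be small at the scale $m_{Z'}$. It runs by about $10^{-3}$ per $e$-fold. Its smallness is a choice of boundary condition, as it is in \cite{AF}.

\textit{Rare $Z$ decays:} The $Z'$ can be radiated in $Z$ decays \cite{Carone}. With $\ell=\ln(m_{Z'}^2/m_Z^2)$ and for $m_{Z'}\ll m_Z$,
\begin{equation}
\frac{\Gamma(Z\to\nu_\tau\bar\nu_\tau Z')}{\Gamma(Z\to\nu_\tau\bar\nu_\tau)}\simeq\frac{81g_{Z'}^2}{8\pi^2}\left(\ell^2+3\ell+5-\frac{\pi^2}3\right)\simeq5\times10^{-4}\ .
\end{equation}
The virtual corrections to the leptonic widths are of similar size and lie below the LEP precision. The branching ratio of the $Z$ into missing energy and a hadronic $Z'$ is about $10^{-5}$. This is large enough that the LEP Higgs searches may already constrain the benchmark. Deciding this requires a detector level recast, which we have not performed. In sect.~\ref{gener}, we show how to reduce this rate without changing $\epsilon$.

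\textit{Heavy doublets:} The doublet $H_2$ couples to $b$ and $\tau$ like the heavy doublet of a type II model with $\tan\beta\simeq v/v_2\simeq17$. In the supersymmetric benchmark used by ATLAS, $\tan\beta>21$ is excluded at 1.5~TeV \cite{ATLAStau}, so a mass of 2~TeV is allowed. The doublet $H_4$ couples mainly to charm and $H_{-2}$ to the strange and up quarks. Together with a light ditau resonance, these states would distinguish the model from that of \cite{AF}.

\section{Possible generalizations of the model\label{gener}}
The other solution with four doublets, $r=-1$, has charges $(-1,-1,3)$ for $(d_R,s_R,b_R)$. Its anomalies, singlets, potential and $\epsilon$ are those of sect.~\ref{model}. By Eq.~(\ref{family}), it is the only solution in which $d_R$ and $s_R$ have the same charge, so these two fields need no alignment.

To see the effect on kaons, let $\hat n$ be the direction of the charge 3 field in the mass basis. The $Z'$ couplings of the right-handed down-type quarks are $-1+4\hat n\hat n^\dagger$, and the $sd$ element is of second order in the mixing with $b_R$. For hierarchical Yukawa vectors, we estimate $|\hat n_q|\sim|V_{tq}|m_q/m_b$. This gives $|\hat n_d\hat n_s|\sim10^{-8}$, which is harmless.

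The price is $V_bV_\tau=-20$. By Eq.~(\ref{ups}), a sizable $\epsilon$ then requires $m_{Z'}<M_\Upsilon$, where $\Delta$ has the sign preferred by BaBar. In that range, the limits on $\Upsilon\to\gamma Z'$ and $B\to K\nu\bar\nu$ must also be examined.

The visible decays of the $Z'$ can be diluted in either solution. Let us add a SM singlet Dirac fermion $\psi$ with a vector-like charge $x_\psi$ and a bare mass well below $m_{Z'}/2$. It contributes neither to the anomalies nor to $F$, so Eq.~(\ref{eps}) is unchanged. All visible branching ratios are multiplied by about $405/(405+2x_\psi^2)$, which is $1/13$ for $x_\psi=50$. The monojet rate grows by less than a factor of five.

For this charge, $\beta_{Z'}$ becomes about 3850. In the benchmark, $1/g_{Z'}^2$ then falls from about 8100 to about 6100 at $M_{Pl}$, so the coupling remains perturbative. The new fermion is stable. For a mass of 3~GeV, it annihilates with $\sigma v\simeq405\,x_\psi^2g_{Z'}^4m_\psi^2/(2\pi m_{Z'}^4)\sim10^2$~pb and makes up only a small fraction of the dark matter.

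\section{Summary and discussion\label{summary}}
We have shown that a large axial NSI of $\nu_\tau$ with the $u$ and $d$ quarks does not require new charged or colored fermions. Under conditions (a)--(e), the mixed anomalies cancel if and only if Eq.~(\ref{family}) holds. At least four Higgs doublets are needed, and exactly two charge assignments achieve this number.

On one of them we have built a renormalizable model with an explicit global minimum and an arbitrary neutrino mass matrix. It gives $\epsilon=(522~{\rm GeV}/F)^2$, where the scale $F$ is not tied to the mass of any charged fermion. At one loop, the gauge and Yukawa couplings remain perturbative up to the Planck scale for $\epsilon$ as large as 1. The same requirement limits the earlier model to $\epsilon\lesssim0.03$. The axial coupling of the $b$ quark also removes the tension with $\Upsilon(3S)$ decays that we found in that model. A signal at DUNE would therefore not imply new quarks near their present limit, or a Yukawa Landau pole below 100~TeV.

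These gains come with a larger scalar sector, and the minimal model has no dark matter candidate. As in \cite{AF}, the alignment of the right-handed quarks and the smallness of the kinetic mixing are assumptions. We have not analyzed the running of the scalar potential or performed a global fit to collider data. The most direct tests are the NC rate at the DUNE far detector, a $\tau\tau$ resonance search between 11 and 20~GeV, and $Z$ decays into hadrons and missing energy.

\end{document}
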